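\documentclass[amssymb,amsmath,aps,notitlepage]{revtex4-1}
\usepackage{slashed,hyperref}
\numberwithin{equation}{section}
\def\CO{\mathcal O}
\def\CE{\mathcal E}
\def\rmd{{\rm d}}
\def\rmi{{\rm i}}
\def\dsl{\slashed{\partial}}

\begin{document}

\title{The Holographic Goldstino Pole and a Sharp Bound on Vacuum Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We study holographic superconformal theories deformed by a superpotential of dimension $1<\Delta<3$. Their vacua are taken to be smooth single-scalar domain walls of five-dimensional gauged supergravity with any number of hypermultiplets. When supersymmetry is spontaneously broken, we obtain the Goldstino wave function in closed form and extract its pole from the hyperino correlator, where contact terms do not determine it. We then show that the scalar partner of the Goldstino is tachyonic whenever $\Delta\geq4/3$, whatever the scalar manifold. The bound is sharp: for each $1<\Delta<4/3$ we construct a smooth supersymmetry breaking vacuum which is stable under all linearized supergravity fluctuations.
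\end{abstract}

\maketitle

\section{Introduction}

A vacuum which breaks rigid supersymmetry has positive energy and contains a massless fermion, the Goldstino. Both facts follow from the supersymmetry algebra. The algebra does not say whether the vacuum is stable. This depends above all on the scalar partner of the Goldstino, the sgoldstino or pseudomodulus, whose mass is rarely calculable at strong coupling.

Argurio, Bertolini, Musso, Porri and Redigolo \cite{HG} showed how the Goldstino can be detected in a gravity dual. They derived the supercurrent Ward identities from the renormalized gravitino action, in a model with one hypermultiplet. The method was later applied to cascading theories \cite{BMPR,KRB}, and the Ward identities are now known with their anomalies and for general matter couplings \cite{Papa,An}. These analyses take place near the boundary, and so they do not address three problems raised in \cite{HG}. The first is to find the Goldstino pole in correlators where it does not come from a contact term; in \cite{ABDPR} it was inferred from Ward identities for a small deformation. The second is to replace the singular backgrounds of \cite{HG} by smooth ones. The smooth flows of \cite{DZ,AMR} do not serve, since their source breaks supersymmetry explicitly. The third is to control the pseudomodulus.

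The aim of this paper is to solve these problems for smooth single-scalar flows, in supergravity coupled to hypermultiplets on an arbitrary quaternionic-K\"ahler manifold.

Several of our tools come from earlier work. Averaging the mass matrix over sgoldstino directions is the idea behind the bounds of \cite{GLS,CSS} on maximally symmetric vacua. Applied to the IR end of a flow, it gives no restriction on the UV dimension, so we will need the whole wall. Our energy formulae are domain wall versions of Witten's argument \cite{Witten}. Fermionic fluctuations of supersymmetric flows were studied in \cite{BDFP}. Our stable examples use the metrics of Calderbank and Pedersen \cite{CP}, which were applied to BPS walls in \cite{AL}.

\subsection{The Goldstino and its scalar partner}
\label{results}

We deform an $\mathcal N=1$ SCFT by the term $a\int\rmd^4x\,\rmd^2\theta\,\CO+{\rm h.c.}$, where $\CO$ is chiral and has components $(\CO_S,\CO_\psi,\CO_F)$. Its dimension is
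\begin{equation}
1<\Delta<3\,,\qquad \delta\equiv3-\Delta\,.
\end{equation}
No other coupling, single- or multi-trace, is switched on. As in \cite{HG}, the vacuum is described by a flat domain wall supported by one real scalar, in the sense made precise in Section \ref{model}. We call the wall \emph{regular} if it ends in an AdS$_5$ throat. We call it \emph{stable} if it has no normalizable fluctuation of negative four-dimensional mass squared. Our results are the following.

\begin{enumerate}
\item[(i)] \emph{On every regular non-BPS wall the vacuum energy $\CE$ is positive. There is an explicit massless fermionic mode of squared norm $\CE/2$. The form factor of $\langle\CO_\psi\bar\CO_\psi\rangle$ is, up to a contact term,}
\begin{equation}
\label{fintro}
f(k^2)=\frac{\langle\CO_F\rangle^2}{\CE\,k^2}-\int_0^\infty\rmd\nu(M^2)\,\frac{k^2}{k^2+M^2}\,,
\end{equation}
\emph{where $\nu$ is a positive measure with no atom at zero.}

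\item[(ii)] \emph{If $\Delta\geq4/3$, every regular non-BPS wall is unstable, for any number of hypermultiplets and any scalar manifold.}

\item[(iii)] \emph{For every $1<\Delta<4/3$ there is a supergravity with one hypermultiplet which has a regular and stable non-BPS wall.}
\end{enumerate}

We also show that the model of \cite{HG} has exactly one regular non-BPS wall for each $\Delta$ and $a\neq0$, and that this wall is always unstable. All statements refer to classical two-derivative supergravity.

\subsection{Field/operator map}

We write the metric as
\begin{equation}
\rmd s^2=\rmd r^2+e^{2A(r)}\rmd x^2=e^{2A}(\rmd z^2+\rmd x^2)\,.
\end{equation}
The boundary is at $r\to-\infty$, where $z\simeq e^{r}\simeq e^{-A}$. Dots denote $r$-derivatives. The signature is mostly plus, so a tachyon has $k^2>0$.

\begin{itemize}
\item The scalar $\phi$ which supports the wall is dual to $\CO_F$ and behaves as $a z^\delta$.
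\item The complex scalar $\rho$ is dual to $\CO_S$. Its $z^{4-\Delta}$ mode (the logarithmic one if $\Delta=2$) is a soft breaking term and must vanish. Thus $\rho\sim z^\Delta$. For $\Delta<2$ this is the alternate quantization \cite{BF,KW}.
\item The hyperino $\zeta$ is dual to $\CO_\psi$. The source is the $z^{7/2-\Delta}$ mode of its negative chirality part. The response is the $z^{\Delta+1/2}$ mode of its positive chirality part.
\end{itemize}

Section \ref{model} introduces the models and the general properties of regular walls. Sections \ref{bos} and \ref{fer} treat the bosonic and fermionic fluctuations, and the latter proves (i). Section \ref{stab} contains the proofs of (ii) and (iii), which are our main results. Section \ref{concl} concludes. Three Appendices supply the geometric and algebraic details.

\section{The supergravity model}
\label{model}

We consider $\mathcal N=2$ supergravity in five dimensions with $n_H$ hypermultiplets, where the graviphoton gauges a Killing vector $K$ with prepotentials $P^i$, $i=1,2,3$ \cite{CD,CDKV}. The metric and the scalars have the Lagrangian
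\begin{equation}
\label{lag}
\tfrac12R-g_{XY}D_Mq^XD^Mq^Y-U\,,\qquad U=9|K|^2-6P^iP^i\,.
\end{equation}
Here $g$ is quaternionic-K\"ahler, with complex structures $J^i$ and ${\rm Ric}=-2(n_H+2)g$.

By a \emph{single-scalar} wall we mean one which runs along a geodesic $q(\phi)$ with the following property. If $\phi$ is the arc length, $n$ the unit tangent, and the $J^i$ are parallel along the geodesic, then
\begin{equation}
\label{single}
P^i=W(\phi)\,\delta^{i3}\,,\qquad K=\tfrac12W'(\phi)\,J^3n\,.
\end{equation}
This says that the geodesic is a gradient line of the superpotential $W$, so that the BPS flow with the same source runs along it too. The backgrounds of \cite{HG} are of this type. The supersymmetric vacuum is at $\phi=0$, where $W=1+\frac13\delta\,\phi^2+O(\phi^4)$.

We define
\begin{equation}
H=-\dot A\,,\qquad v=\dot\phi\,,\qquad p=\tfrac32W'\,,\qquad u=4W-p'\,.
\end{equation}
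Then $U=p^2-6W^2$ and $U'=-2up$, and the equations of motion are
\begin{equation}
\label{eom}
\dot v=4Hv-up\,,\qquad \dot H=\tfrac23v^2\,,\qquad p^2-v^2=6(W^2-H^2)\,.
\end{equation}
BPS walls have $v=p$ and $H=W$. We also define $B(r)$ by $\dot B=W$, with $B-r\to0$ at the boundary.

From \eqref{eom} we get $\dot p-\dot v=u(p-v)+4(W-H)v$. Near the boundary this gives
\begin{equation}
\label{beta}
p-v=2\beta\,z^{\Delta+1}\left(1+O(z^{2\delta})\right).
\end{equation}
For $\Delta=2$ the constant $\beta$ is the order parameter of \cite{HG}. With the supersymmetric counterterm $3W$ and the normalizations of that paper,
\begin{equation}
\label{vevs}
\langle\CO_F\rangle=-2\beta\,,\qquad \CE=\lim_{z\to0}3e^{4A}(W-H)=\delta\,a\beta\,.
\end{equation}

\subsection{Regular flows}

On a regular wall $\phi\to\phi_*$ and $v\to0$ as $r\to\infty$. Stars will denote IR values. We claim that, after choosing the sign of $\phi$, every regular non-BPS wall satisfies
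\begin{equation}
\label{order}
0<v<p\,,\qquad 1<H<W\,,\qquad p_*>0\,,\qquad a>0\,,\qquad\beta>0\,.
\end{equation}

The proof uses two consequences of \eqref{eom},
\begin{equation}
\label{two}
\frac{\rmd}{\rmd r}\left[e^{2A\pm2B}(W\pm H)\right]=\pm\tfrac13\,e^{2A\pm2B}(p\pm v)^2\,.
\end{equation}
The upper sign shows that $W+H$ stays positive. It cannot tend to zero, because then $W-H$ would become negative and the same equation would make $W+H$ increase. Hence $e^{2A-2B}\to0$ in the IR, and the lower sign gives
\begin{equation}
\label{pos}
e^{2A-2B}(W-H)=\tfrac13\int_r^\infty\rmd r'\,e^{2A-2B}(p-v)^2>0\,.
\end{equation}
Therefore $|p|>|v|$. So $p$, and with it $\phi$, never vanishes, and we take both positive. A wall with $a=0$ would have $v/p\to(4-\delta)/\delta>1$ at the boundary, so $a>0$. The boundary limit of \eqref{pos} gives $\CE>0$, and hence $\beta>0$.

Suppose $v$ had a first zero, at $r_1$. It is a simple zero, since the solution is not constant. Because $U=v^2-6H^2$ and $H$ increases, $U\geq-6H(r_1)^2$ on the interval $[0,\phi(r_1)]$. On the way back through this interval $v^2\geq6H^2-6H(r_1)^2$, and this bound grows with $r$. The scalar would then reach $\phi=0$, which is excluded. So $v>0$. Finally $\dot W-\dot H=\frac23v(p-v)>0$, which gives $p_*>0$ and completes the proof.

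In view of \eqref{order} we can measure the distance from the BPS condition by $\theta=\log(p/v)>0$. We will use the abbreviations
\begin{gather}
t=e^{-\theta},\qquad S=\sinh\theta\,,\qquad C=\cosh\theta\,,\qquad b=C-1\,,\qquad T=\tanh\frac\theta2=\frac{p-v}{p+v}\,,\nonumber\\
\eta=W-H\,,\qquad E=W^2-H^2\,,\qquad\kappa=\frac{W-H}{W+H}\,.
\end{gather}
The quantities $t$, $T$ and $\kappa$ lie in $(0,1)$. Equations \eqref{eom} become
\begin{equation}
\label{thetaeom}
\dot W=\frac{2E}{S}\,,\qquad\dot H=t\,\dot W\,,\qquad \frac{\dot\theta}{2S}=u-2W+\frac{2(WC-H)}{S}\,.
\end{equation}
At the boundary $T=O(z^{2\Delta-2})$, while $W-1$, $H-1$, $u-\Delta-1$ and $\eta/S$ are $O(z^{2\delta})$.

In the IR, $v$ is a positive decaying solution of $\ddot v-4H\dot v=(\frac12U''+4\dot H)v$, whose coefficients converge. Its logarithmic derivative therefore tends to the non-positive characteristic root, and
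\begin{equation}
\label{omega}
\theta\to\infty\,,\qquad\dot\theta\to\omega\geq0\,,\qquad\omega(\omega+4H_*)=\tfrac12U''(\phi_*)\,.
\end{equation}

\subsection{The universal hypermultiplet}

The model of \cite{HG}, with the gauging adjusted to a general $\Delta$, has
\begin{equation}
\label{uh}
W=1+w\,,\qquad w=\tfrac13\delta\sinh^2\phi\,,\qquad p^2=3w(\delta+3w)\,,\qquad U=-6-3(\Delta+1)w+3w^2\,.
\end{equation}
Besides the origin, the only critical points are $\pm\phi_*$, where $w_*=(\Delta+1)/2$. Read towards the boundary, \eqref{eom} describes a damped particle in the potential $-U$, which has a well between these two maxima. The trajectory which leaves $\phi_*$ inwards is trapped and ends at the origin. Together with \eqref{order}, this shows that there is exactly one regular non-BPS wall for each $a>0$. For $\Delta=2$ it ends at $\cosh2\phi_*=10$.

\section{Fluctuations: bosonic sector}
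\label{bos}

The bosonic fluctuations split into three sectors, as shown in Appendix \ref{appgeo}.

The first contains the metric and $\phi$. Its gauge invariant tensor and scalar modes obey $\partial_z(\mathcal Z\,\partial_z\Phi)=k^2\mathcal Z\,\Phi$, with $\mathcal Z=e^{3A}$ and $\mathcal Z=e^{3A}v^2/H^2$ respectively. Multiplying by $\Phi$ and integrating excludes source-free normalizable solutions with $k^2>0$; see Appendix C of \cite{KNP}.

The second contains the graviphoton and the scalar along $K$. They form a Proca field with mass squared proportional to $|K|^2$. Its Euclidean action is positive, so it has no tachyons either.

The third contains the scalars orthogonal to $n$ and $J^3n$. In a parallel frame they obey Klein--Gordon equations with a symmetric mass matrix $\mathsf M(r)$. The two real components of $\rho$ point along the sgoldstino directions $n_1=J^1n$ and $n_2=J^2n$. Although $\mathsf M$ depends on the curvature of $g$, its average over these two directions depends only on $W$. In Appendix \ref{appgeo} we find for this average
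\begin{equation}
\label{mass}
m^2=Q^2-4WQ-\tfrac23p^2+2v^2+\frac{Q'}{2p}\,(p^2+v^2)\,,\qquad Q\equiv u-W\,.
\end{equation}
A scalar of this mass, written as $\rho=e^{-2A}\psi$, obeys
\begin{equation}
\label{schr}
\ddot\psi=\left(V+k^2e^{-2A}\right)\psi\,,\qquad V=m^2+4H^2-2\dot H=(Q-2W)^2-8E+C\dot Q\,.
\end{equation}
At the IR point $u=0$ and $C\dot Q\to\frac12pQ'=-\frac14U''-2E$. The potential thus has the limits
\begin{equation}
\label{Vlim}
V=(\Delta-2)^2+O(z^{2\delta})\,,\qquad V_*=10H_*^2-W_*^2-\tfrac12\omega(\omega+4H_*)\,.
\end{equation}
The Breitenlohner--Freedman bound in the throat is $V_*\geq0$.

Since $2\delta>4-2\Delta$, there is a unique solution at $k=0$ with
\begin{equation}
\psi_0=z^{\Delta-2}\left(1+O(z^{2\delta})\right).
\end{equation}
It carries no source, and it decides the stability of the wall as follows.

(a) \emph{If $\psi_0$ vanishes at some $r_0$, the wall is unstable.} Consider the two fields equal to $e^{-2A}\psi_0\,n_{1,2}$ for $r<r_0$ and to zero beyond. The entries of $\mathsf M$ which couple $n_{1,2}$ to the other directions, or split their masses, are $O(z^{2\delta})$. They first act at order $z^{6-\Delta}$, beyond all source terms, so both fields obey the boundary conditions. The two expectation values of the four-dimensional mass operator add up to zero. If that operator were non-negative, both fields would be zero modes. This is impossible, because they have a kink at $r_0$. In the coordinate $z$ the Schr\"odinger potential falls off as $z^{-2}$, so the negative spectrum consists of normalizable modes.

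(b) \emph{Let $n_H=1$ and $\mathsf M=m^2\mathbf 1$. If $\psi_0$ is positive everywhere and increasing at large $r$, the wall is stable.} Let $\psi_k$ be the source-free solution with $k^2>0$, normalized like $\psi_0$. Because $\Delta>1$, their Wronskian vanishes at the boundary, and
\begin{equation}
\psi_0\dot\psi_k-\psi_k\dot\psi_0=k^2\int_{-\infty}^r\rmd r'\,e^{-2A}\psi_0\psi_k\,.
\end{equation}
Hence $\psi_k/\psi_0$ increases, and $\psi_k$ cannot decay in the IR.

\section{Fluctuations: fermionic sector}
\label{fer}

The gravitino couples to the hyperini through $\partial_Mq$ and $K$. Both lie in the quaternionic line through $n$, which is parallel along the wall and is preserved by $\nabla K$. So only one Dirac hyperino $\zeta=\frac\rmi2\lambda$ mixes with the gravitino. With $\mathcal D_M=D_M+\frac12W\Gamma_M$, the linearized equations are
\begin{align}
\Gamma^{MNP}\mathcal D_N\Psi_P&=\tfrac12(\Gamma^N\partial_N\phi+p)\Gamma^M\lambda\,,\label{grav}\\
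\left(\Gamma^MD_M+p'-\tfrac32W\right)\lambda&=\Gamma^M(\Gamma^N\partial_N\phi-p)\Psi_M\,.\label{hyp}
\end{align}
They are invariant under $\Psi_M\to\Psi_M+\mathcal D_M\epsilon$, $\lambda\to\lambda+(\Gamma^N\partial_N\phi-p)\epsilon$. For \eqref{uh} with $\Delta=2$ they are the equations of \cite{HG}. Since $p^2\neq v^2$, eq.~\eqref{hyp} follows from the divergence of \eqref{grav}.

Let $\gamma=\Gamma^r$, with eigenvalues indicated by subscripts $\pm$, and let $\dsl$ be the flat four-dimensional Dirac operator. We set
\begin{equation}
\Omega=W-H\gamma\,,\qquad\Pi=p-v\gamma\,,
\end{equation}
and write $\bar\Omega$, $\bar\Pi$ for the same matrices with $\gamma\to-\gamma$. Then $\mathcal D_\mu=\partial_\mu+\frac12\Gamma_\mu\Omega$ and $\Pi\bar\Pi=6\Omega\bar\Omega=6E$. The spin-$\frac12$ part of the gravitino is $\Psi_\mu=\partial_\mu\vartheta+\Gamma_\mu\chi$, together with $\Psi_r$. The combinations
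\begin{equation}
\label{inv}
\sigma=2\Omega^{-1}\chi-\vartheta\,,\qquad\hat\lambda=\lambda+\Pi(\sigma+\vartheta)
\end{equation}
are gauge invariant. They are well defined on the whole wall because of \eqref{order}.

We evaluate \eqref{grav} in the gauge $\vartheta=0$. Its radial component, and the coefficients of $\Gamma^{\mu\nu}\partial_\nu$ and $\Gamma^\mu$ in the other components, give
\begin{equation}
\label{three}
6\left(e^{-A}\dsl-2\bar\Omega\right)\chi=\bar\Pi\lambda\,,\qquad\Psi_r=-2\gamma\chi\,,\qquad6\gamma(\dot\chi-3H\chi)-3W\chi=\Pi\lambda\,.
\end{equation}
The first equation says that
\begin{equation}
\label{lhat}
\hat\lambda=\tfrac12\,e^{-A}\,\Pi\,\Omega^{-1}\dsl\sigma\,.
\end{equation}
We insert it in the third and use $\dot\Omega_+=2E(1-T)$ and $\dot\Omega_-=2E(T^{-1}-1)$. In terms of $\sigma_\pm=e^{-A\mp3B/2}h_\pm$ the result is
\begin{equation}
\label{dirac}
\partial_zh_+=G\,\dsl h_-\,,\qquad\partial_zh_-=-G^{-1}\dsl h_+\,,\qquad G=6e^{3B}\,\frac{(W+H)^2}{(p+v)^2}\,.
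\end{equation}

\subsection{The Goldstino wave function}

Let $\mathcal G(x)$ be a positive chirality spinor with $\dsl\mathcal G=0$. Then $h_+=\mathcal G$, $h_-=0$ solves \eqref{dirac}, and gives the exact mode
\begin{equation}
\label{zero}
\left(\Psi_\mu,\ \Psi_r,\ \lambda\right)=e^{-A-3B/2}\left(\tfrac12\eta\,\Gamma_\mu,\ -\eta,\ v-p\right)\mathcal G\,.
\end{equation}
By \eqref{beta} it has no source terms.

The kinetic terms $-\bar\Psi_M\Gamma^{MNP}D_N\Psi_P-2\bar\zeta\Gamma^MD_M\zeta$ define the norm density $|\Psi_I|^2-|\Gamma^I\Psi_I|^2+\frac12|\lambda|^2$, where $I$ runs over the four spatial directions. Integrating with the measure $e^{3A}\rmd r$, the coefficient of $|\mathcal G|^2$ is
\begin{equation}
\frac12\int\rmd r\,e^{A-3B}\left[3\eta^2+(p-v)^2\right]=-\frac32\int\rmd r\,\frac{\rmd}{\rmd r}\left(e^{A-3B}\eta\right)=\frac\CE2\,.
\end{equation}
The first equality follows from \eqref{two} and the second from \eqref{vevs}.

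\subsection{The pole}

Now take $k^2>0$. The solution of \eqref{dirac} which decays in the IR is
\begin{equation}
h_+=F_k(z)\,h_+(0)\,,\qquad h_-=\frac{\delta^2a^2}{6}\,\dsl h_+(0)\int_z^\infty\rmd z'\,NF_k\,,
\end{equation}
where
\begin{equation}
\label{SL}
\partial_z(N\partial_zF_k)=k^2NF_k\,,\qquad F_k(0)=1\,,\qquad N=\frac{6}{\delta^2a^2G}\,.
\end{equation}
The weight $N$ is positive. It behaves as $z^{3-2\Delta}$ at the boundary and decays faster than $z^{-3}$ in the IR.

We use the axial gauge coefficients of \cite{HG}, namely $\vartheta_+\simeq z^{-1/2}\vartheta_0^+$, $\chi_-\simeq z^{1/2}\chi_0^-$ and $\zeta_-\simeq z^{7/2-\Delta}\zeta_0^-$. Near the boundary \eqref{lhat} reads
\begin{equation}
\hat\lambda_-\simeq\tfrac12\delta\,a\,z^{7/2-\Delta}\,\dsl h_+\,,\qquad\hat\lambda_+\simeq\frac{3}{\delta\,a}\,z^{\Delta+1/2}\,\dsl h_-\,.
\end{equation}
The invariant source is therefore
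\begin{equation}
\mathcal J\equiv\zeta_0^-+\rmi\,\delta\,a\,\chi_0^-=\tfrac{\rmi}{4}\,\delta\,a\,\dsl h_+(0)\,.
\end{equation}
The response $\tilde\zeta^+$ is the coefficient of $z^{\Delta+1/2}$ in $\zeta_+=\frac\rmi2[\hat\lambda_+-(p-v)(\sigma_++\vartheta_+)]$. Using \eqref{beta} we obtain
\begin{equation}
\label{f}
\tilde\zeta^+=-\rmi\beta\,\vartheta_0^++f(k^2)\,\dsl\mathcal J\,,\qquad f(k^2)=\frac{4\beta}{\delta\,a\,k^2}+\int_0^\infty\rmd z\,NF_k\,.
\end{equation}
For $\Delta\geq2$ the integral diverges at $z=0$. The divergence does not depend on $k$, because $z^2N$ is integrable there, and a local counterterm removes it. The first term of $\tilde\zeta^+$ is the one that \cite{HG} fixed by symmetry and that gives the Ward identities. The function $f$ is the non-local form factor which was left undetermined there.

It remains to show that the integral does not change the pole. Let $\mathcal H=-N^{-1}\partial_zN\partial_z$ act on $L^2(N\rmd z)$, with a Dirichlet condition at $z=0$. This operator is non-negative and has no zero mode. By \eqref{SL}, $1-F_k=k^2(\mathcal H+k^2)^{-1}1$, so
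\begin{equation}
\label{spec}
\int_0^\infty\rmd z\,N(1-F_k)=\int_0^\infty\rmd\nu(M^2)\,\frac{k^2}{k^2+M^2}\,,
\end{equation}
where $\nu$ is the spectral measure of the constant function. For $\Delta\geq2$ this function is not normalizable at $z=0$, but Hardy's inequality and the integrability of $z^2N$ still make \eqref{spec} finite. The right-hand side vanishes as $k^2\to0$ by dominated convergence.

With \eqref{vevs} this proves \eqref{fintro}. The residue $\langle\CO_F\rangle^2/\CE$ is the one required by the exchange of a single Goldstino. The rest of the spectrum has weight $M^2\rmd\nu$, with the same sign as the pole.

The positivity of $\mathcal H$ also excludes source-free spin-$\frac12$ modes with $k^2>0$. The transverse traceless gravitino obeys \eqref{dirac} with $G$ replaced by $e^{3B}$, so the same holds for it.

\section{Vacuum stability}
\label{stab}

By Section \ref{bos}, we have to decide whether $\psi_0$ has a zero. The difficulty is that $V$ contains $\dot u$, and the scalar geometry lets us choose $u$ freely along the flow. The following change of variable removes $\dot u$.

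For any function $Z(r)$, define
\begin{equation}
\label{yZ}
y=\frac{Z+\frac12C\dot\theta}{S}\,,\qquad L=WS+2(WC-H)\,.
\end{equation}
Then
\begin{equation}
\label{master}
S^2\left(\dot y+y^2-V\right)=\tfrac34S^2\dot\theta^2+S\dot\theta\,(W+2HS)+S\dot Z+Z^2-L^2+2ES(4S+C)\,.
\end{equation}
To check this, put $X=(WC-H)/S$. Equations \eqref{thetaeom} give
\begin{equation}
Q-2W=\frac{\frac12\dot\theta-L}{S}\,,\qquad\dot X=\dot W+\dot\theta\left(W-\frac{XC}{S}\right),\qquad\dot Q=\frac{\rmd}{\rmd r}\frac{\dot\theta}{2S}+\dot W-2\dot X\,.
\end{equation}
Substituting in \eqref{schr}, the terms with $\ddot\theta$ cancel between $\dot y$ and $V$, and those with $Z\dot\theta$ cancel between $\dot y$ and $y^2$. What is left is \eqref{master}. The freedom of the model now enters only through $\dot\theta$, and the coefficient of $\dot\theta^2$ is positive.

\subsection{Instability for $\Delta\geq4/3$}
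\label{nogo}

We use Sturm comparison in the following form. \emph{Suppose that a function $y$ obeys $\dot y+y^2>V$ everywhere and is negative at large $r$. Suppose also that $y-(\Delta-2)$ vanishes at the boundary as a positive power of $z$, and faster than $z^{4-2\Delta}$. Then $\psi_0$ has a zero.}

Indeed, let $\psi=\exp\int y\,\rmd r\sim z^{\Delta-2}$, and assume $\psi_0>0$. The Wronskian $\mathcal W=\psi_0\dot\psi-\psi\dot\psi_0$ vanishes at the boundary, and $\dot{\mathcal W}=\psi\psi_0(\dot y+y^2-V)>0$. Since $\psi$ is bounded at large $r$, the derivative $-\mathcal W/\psi^2$ of $\psi_0/\psi$ eventually stays below a negative constant. This contradicts $\psi_0>0$.

We apply this to \eqref{yZ}, with a choice of $Z$ which is the same for all models:
\begin{equation}
\label{Z}
Z=-WS-H(2b+x)+2\eta+j\,\eta\kappa\,,\qquad x=\tfrac23Tb\,,\qquad j=\tfrac43(1+2T)\,.
\end{equation}
This is a function of $W$, $H$ and $\theta$. By \eqref{thetaeom}, the right-hand side of \eqref{master} is
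\begin{equation}
\tfrac34(S\dot\theta)^2+\mathcal B\,S\dot\theta+\mathcal C\ \geq\ \mathcal C-\tfrac13\mathcal B^2\,,
\end{equation}
where
\begin{equation}
\label{BC}
\mathcal B=\partial_\theta Z+W+2HS\,,\qquad\mathcal C=2E\left(\partial_WZ+t\,\partial_HZ+4S^2+CS\right)+Z^2-L^2\,.
\end{equation}
Appendix \ref{appineq} shows that $\mathcal C>\frac13\mathcal B^2$ whenever $0<H<W$ and $\theta>0$. Hence $\dot y+y^2>V$ on every regular non-BPS wall.

In the IR, $y\to\frac12\omega-W_*-\frac83H_*$. If this limit is not negative, then $\omega>7H_*$. In that case \eqref{Vlim} gives $V_*<0$, so $\psi_0$ oscillates and has a zero anyway.

At the boundary, $\dot\theta/2S=\Delta-1+2T+O(z^{2\delta})$ and $Z/S=-1-2T-\frac23T^2+O(z^{2\delta})$. Therefore
\begin{equation}
\label{uv}
y=\Delta-2+2\left(\Delta-\tfrac43\right)T^2+O(T^3)+O(z^{2\delta})\,.
\end{equation}
After division by $z^{4-2\Delta}$, the three corrections are of order $(\Delta-\frac43)z^{6\Delta-8}$, $z^{8\Delta-10}$ and $z^2$. All of them vanish at the boundary when $\Delta\geq4/3$. So $\psi_0$ has a zero, and criterion (a) proves (ii).

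\subsection{Stable vacua for $\Delta<4/3$}
\label{exist}

Fix $1<\Delta<4/3$. We first construct a stable flow without backreaction, then restore gravity, and finally provide the scalar manifold.

\paragraph*{Step 1: no backreaction.}
Take $p(\phi)=\varepsilon\,\hat p(\phi/\varepsilon)$, with $\hat p$ odd and $\hat p'(0)=\delta$, and measure $\phi$, $v$ and $p$ in units of $\varepsilon$. At $\varepsilon=0$ we have $W=H=1$ and $E=0$, and
\begin{equation}
\label{probe}
\dot\theta=2S\,(u-2+2T)\,,\qquad\dot p=(4-u)\,t\,p\,,\qquad\dot\phi=t\,p\,,\qquad V=(u-3)^2+C\dot u\,.
\end{equation}
We prescribe $u$ as a smooth function of $\theta$ and read off $p(\phi)$ from these equations. Choose $u_1$ with $\Delta+1<u_1<7/3$. Define $\theta_2$ by $T=1/20$, and let $\theta_1\ll\theta_2$. The prescription is:
\begin{itemize}
\item $u=\Delta+1$ for $\theta\leq\theta_1$;
\item $u$ increases to $u_1$ on $[\theta_1,2\theta_1]$ and keeps this value up to $\theta_2$;
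\item for $\theta\geq\theta_2$, $u$ is such that $0<\dot\theta\leq2T$, with $\dot\theta=1$ at large $\theta$.
\end{itemize}
The last two conditions are compatible. At $\theta_2$ we have $\dot\theta/S<\frac23+\frac15<1-T^2=2T/S$.

Near the origin $p=\delta\,\phi$. At large $\theta$ we have
\begin{equation}
\frac{\rmd\phi}{\rmd t}=-p\,,\qquad\frac{\rmd p}{\rmd t}=(u-4)\,p\,,\qquad u=\frac{4t}{1+t}+\frac{t}{1-t^2}\,,
\end{equation}
which is regular at $t=0$. So the flow ends at a finite $\phi_*$, and $p(\phi)$ is smooth and positive there. Moreover $\omega=1$ and $V_*=13/2$.

We now follow $y_0=\dot\psi_0/\psi_0$. The function $\xi=y_0-(u-3)$ vanishes for $\theta\leq\theta_1$ and obeys
\begin{equation}
\label{xi}
\dot\xi=\xi\,(6-2u-\xi)+b\,\dot u\,.
\end{equation}
Since $6-2u>4/3$ and $\dot u\geq0$ up to $\theta_2$, for small $\theta_1$ we get $\xi\geq\frac12(u_1-\Delta-1)\theta_1^2$ at $\theta=2\theta_1$. Between $2\theta_1$ and $\theta_2$, eq.~\eqref{xi} is the logistic equation. This stretch has length $(2u_1-4)^{-1}\log(1/\theta_1)+O(1)$ in $r$. Hence
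\begin{equation}
\label{growth}
\frac1{\xi(\theta_2)}\leq\frac1{6-2u_1}+O\!\left(\theta_1^{(7-3u_1)/(u_1-2)}\right).
\end{equation}
The exponent is positive because $u_1<7/3$, and this is where $\Delta<4/3$ is needed. We fix $\theta_1$ so small that $\xi(\theta_2)>4/3$. Then
\begin{equation}
Y\equiv y_0-\frac{C\dot\theta}{2S}=\xi-1-2T-\tfrac12T\dot\theta
\end{equation}
is positive at $\theta_2$. It remains positive afterwards. Indeed, \eqref{master} with $Z=SY$ shows that at a zero of $Y$ we would have
\begin{equation}
\dot Y=(1+2T)^2-\frac{\dot\theta}{S}-2\dot\theta-\tfrac34\dot\theta^2\geq2T^2>0\,,
\end{equation}
where we used $0<\dot\theta\leq2T$. So $y_0$ is finite everywhere and positive beyond $\theta_2$. For a large enough $r_2$ we conclude that
\begin{equation}
\label{open}
\psi_0>0\ \text{ on }(-\infty,r_2]\,,\qquad\dot\psi_0(r_2)>0\,,\qquad\inf_{r\geq r_2}V>0\,.
\end{equation}

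\paragraph*{Step 2: backreaction.}
We claim that \eqref{open} survives for small $\varepsilon>0$, and under $C^3$-small odd changes of $\hat p$ which keep $\hat p'(0)=\delta$.

After eliminating $H$ by the constraint, \eqref{eom} is a planar system for $(\phi,v)$. It depends continuously on $(\varepsilon,\hat p)$ in the $C^1$ topology. The flow of Step 1 leaves a hyperbolic source, with exponents $\delta$ and $4-\delta$. It enters a hyperbolic saddle, with exponents $-1$ and $5$. Such an orbit persists under small perturbations. It varies continuously, uniformly in $r$, and it obeys a uniform bound $|\phi|+|v|\leq{\rm const}\cdot e^{\delta'r}$ for any fixed $\delta'\in(2-\Delta,\delta)$.

The ratio $\hat p''/\hat p$ in \eqref{mass} is controlled by the $C^3$ norm. So $V$ also varies continuously and uniformly, and $V-(2-\Delta)^2=O(e^{2\delta'r})$ uniformly. The function $\psi_0$ solves the Volterra equation
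\begin{equation}
\psi_0(r)=e^{-\ell r}+\int_{-\infty}^r\rmd r'\,\frac{\sinh\ell(r-r')}{\ell}\left(V(r')-\ell^2\right)\psi_0(r')\,,\qquad\ell=2-\Delta\,.
\end{equation}
Its iteration converges uniformly because $\delta'>\ell$. Thus $e^{\ell r}\psi_0$ and its derivative depend continuously on $(\varepsilon,\hat p)$, uniformly on $(-\infty,r_2]$. This proves the claim.

By the Weierstrass theorem we may therefore take $\hat p$ to be an odd polynomial, and $\varepsilon>0$. This gives an even polynomial $W$ with a regular non-BPS wall on which \eqref{open} holds. Beyond $r_2$ the function $\psi_0$ is convex, so it stays positive and increasing.

\paragraph*{Step 3: the scalar manifold.}
Appendix \ref{apptarget} constructs a smooth four-dimensional quaternionic-K\"ahler manifold and a Killing vector which realize this $W$ through \eqref{single}. The manifold has a second isometry, which fixes the geodesic and rotates $n_1$ into $n_2$. It is the unbroken R-symmetry of the dual theory, and it forces $\mathsf M=m^2\mathbf 1$. Criterion (b) now proves (iii).

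\subsection{The universal hypermultiplet}

For the model \eqref{uh}, eq.~\eqref{mass} becomes
\begin{equation}
m^2=\Delta(\Delta-4)-(5\Delta+3)w+6w^2+v^2\,.
\end{equation}
For $\Delta=2$ the instability is visible already in the throat, where $m_*^2/H_*^2=-80/17<-4$. For $\Delta<4/3$ the throat obeys the Breitenlohner--Freedman bound, but the wall is still unstable.

To see this, take $y=\Delta/H-2H+v\tanh\phi$. It equals $\Delta-2+O(z^{2\delta})$ at the boundary and is negative in the IR. Using $v\tanh\phi=3tw$ and \eqref{eom}, we find
\begin{equation}
\frac{H^2}{\Delta\,w}\left(\dot y+y^2-V\right)=2H^2+6tH-\tfrac12(4+\Delta)(\delta+3w)t^2-\tfrac12\Delta(\Delta+1-w)\,.
\end{equation}
Along the flow $U\leq-6$, so $H^2=t^2W^2-\frac16(1-t^2)U$ implies $H\geq1+t^2w$. For $1<\Delta<4/3$ the right-hand side is then at least
\begin{equation}
\tfrac49+6t-5t^2+w\left(\tfrac12-4t^2+6t^3\right)>0\,.
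\end{equation}
The comparison of Section \ref{nogo} applies. With (ii), the regular wall of this model is unstable for all $1<\Delta<3$.

\section{Conclusions}
\label{concl}

On any smooth single-scalar wall with spontaneously broken supersymmetry, the Goldstino is the explicit mode \eqref{zero}. Its squared norm is half the vacuum energy, and it produces the expected pole in the correlator of $\CO_\psi$. The existence of this pole says nothing about stability. Stable walls of this kind exist if and only if $\Delta<4/3$. In that range, we have obtained holographic vacua which are smooth, are perturbatively stable, and break supersymmetry with supersymmetric sources only.

The threshold arises in the part of the wall which is still close to BPS. There an increase of the running dimension $Q$ acts as a positive double-trace coupling for $\CO_S$, of order $\theta^2\sim z^{4\Delta-4}$. Once generated, this coupling grows as $z^{4-2\Delta}$. It can outgrow the negative contributions generated later only if $4-2\Delta>4\Delta-4$.

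The scope of these results is limited in two ways. The stable examples are given by an existence proof, on scalar manifolds which are smooth around the flow but are not claimed to be complete. We have not embedded them in string theory or studied their non-perturbative decay. The instability result assumes a single-scalar flow, an AdS throat, and hypermultiplet matter. In particular, a stable supergravity dual of spontaneous breaking by a mass term, $\Delta=2$, has to give up at least one of these assumptions. Flows with a running vector multiplet, or with a spontaneously broken R-symmetry, are natural places to look for one.

\appendix

\section{The supergravity model: more details}
\label{appgeo}

We use three standard facts of quaternionic-K\"ahler geometry \cite{CDKV,GLS,CSS}. In the normalization of \eqref{lag} they read
\begin{equation}
\label{qk}
D_XP^i=2g(K,J^iX)\,,\qquad\nabla K=\tfrac12P^iJ^i+\Lambda\,,\qquad\sum_{i=1}^3{\rm sec}(X,J^iX)=-6\,.
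\end{equation}
Here $\Lambda$ commutes with the $J^i$, and ${\rm sec}$ is the sectional curvature.

From \eqref{single}, $\nabla_nK=\frac12W''J^3n$, and so $\Lambda n=\frac12(W''-W)J^3n$. It follows that $\nabla K$ preserves the quaternionic line through $n$, that $\nabla U$ is parallel to $n$, and that
\begin{equation}
\label{rot}
\nabla_{n_i}K=\left(W-\tfrac12W''\right)J^3n_i=\tfrac13Q\,J^3n_i\,,\qquad i=1,2\,.
\end{equation}
A Killing vector is a Jacobi field along a geodesic. Hence $J^3n$ is an eigenvector of $R(\,\cdot\,,n)n$, and ${\rm sec}(n,J^3n)=-W'''/W'$. In particular $W'''(0)=0$. Applying the last relation in \eqref{qk} to $n$ and to $J^3n$, we see that ${\rm sec}(n,n_i)$ and ${\rm sec}(K,n_i)$ have the same average over $i=1,2$:
\begin{equation}
\overline{\rm sec}=-3+\frac{W'''}{2W'}=-2-\frac{Q'}{2p}\,.
\end{equation}

Let $X$ be a fluctuation orthogonal to $n$ and $J^3n$. It could mix with the metric only through $g(n,\nabla X)$ and $g(X,\nabla U)$, and with the graviphoton only through $g(K,\nabla X)$ and $g(n,\nabla_XK)$. All four vanish. The curvature and the Hessian of $U$ do not mix it with $n$ or $J^3n$. This follows from the Jacobi equation, from $\nabla U\parallel n$, and from the invariance of $U$ under $K$. The same relations separate the graviphoton and the mode along $K$ from the metric and $\phi$. This gives the three sectors of Section \ref{bos}.

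For a unit vector $X$ in the third sector, the second variation of \eqref{lag} gives
\begin{align}
\mathsf M(X,X)&=\tfrac12\nabla^2U(X,X)-v^2\,{\rm sec}(n,X)\nonumber\\
&=9|\nabla_XK|^2-p^2\,{\rm sec}(K,X)-6|D_XP|^2-12W\,g(\nabla_XK,J^3X)-v^2\,{\rm sec}(n,X)\,.
\end{align}
For $X=n_{1,2}$ we use \eqref{rot} and $|D_XP|^2=4|K|^2=\frac49p^2$. The average is
\begin{equation}
m^2=Q^2-4WQ-\tfrac83p^2-\overline{\rm sec}\,(p^2+v^2)\,,
\end{equation}
which is \eqref{mass}. Only the curvature terms can split the masses of $n_{1,2}$ or couple them to other directions, and those terms are $O(z^{2\delta})$.

\section{Positivity of $\mathcal C-\mathcal B^2/3$}
\label{appineq}

The expression is homogeneous in $(W,H)$, so after taking derivatives we set $W=1$. Then $H=1-\eta$, $E=2\eta-\eta^2$, $E\kappa=\eta^2$ and $2/\eta=1+1/\kappa$. We will use
\begin{equation}
b=TS\,,\quad S^2=b(2+b)\,,\quad t=1+b-S\,,\quad Sx=\tfrac23b^2\,,\quad bS=3x+\tfrac32bx\,,\quad x=\tfrac23(S-2T)\,.
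\end{equation}

From \eqref{Z} and \eqref{BC},
\begin{equation}
\mathcal B=-b-H\,\partial_\theta x+\eta\kappa\,\partial_\theta j\,,\qquad0<\partial_\theta x=\tfrac23(b+T^2)\leq b\,,\qquad\partial_\theta j=\tfrac43(1-T^2)\,.
\end{equation}
Therefore
\begin{equation}
\label{Bbound}
\mathcal B^2\leq(2-\eta)^2b^2+\eta^2\kappa^2(\partial_\theta j)^2\,.
\end{equation}

To compute $\mathcal C$, write $Z=Z_0+j\eta\kappa$ and $\mathsf D=\partial_W+t\,\partial_H$. We have
\begin{equation}
\mathsf DZ_0=-S-tx+2tS\,,\qquad\mathsf D(\eta\kappa)=2\kappa(1-t)-\kappa^2(1+t)\,,\qquad L=S+2b+2\eta\,.
\end{equation}
The terms independent of $j$ are
\begin{align}
&2E\left(2S+3bS+2S^2-tx\right)+\left[Hx-2\eta(2+b)\right]\left[2S+4b+Hx-2\eta b\right]\nonumber\\
&\qquad=H^2x^2+\tfrac43(1+\eta H)b^2+(4-3\eta^2)bx+(16\eta-12\eta^2)x-4\eta^2S\,.
\end{align}
The terms which contain $j$ are
\begin{equation}
j\eta^2\left[3S-6b-x+\kappa(S+x)\right]+j^2\eta^2\kappa^2\,,\qquad\text{with}\quad j\,(3S-6b)=4S-24x\,.
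\end{equation}
Adding them,
\begin{equation}
\mathcal C=H^2x^2+\tfrac43(1+\eta H)b^2+(4-3\eta^2)bx+16\eta x-(36+j)\eta^2x+j\eta^2\kappa(S+x)+j^2\eta^2\kappa^2\,.
\end{equation}

We subtract one third of \eqref{Bbound}, drop $H^2x^2$, and divide by $\eta^2$. The coefficient of $b^2$ becomes $\frac13(4/\kappa-1)\geq1/\kappa$. That of $bx$ becomes $(1+1/\kappa)^2-3\geq1/\kappa^2$. With $\hat\jmath^{\,2}=j^2-\frac13(\partial_\theta j)^2$ this gives
\begin{equation}
\label{mid}
\frac{\mathcal C-\frac13\mathcal B^2}{\eta^2}\geq\frac{b^2}{\kappa^2}\left(\kappa+\tfrac23T\right)+\hat\jmath^{\,2}\kappa^2+x\left[\frac8\kappa-28-j(1-\kappa)+\frac{3j\kappa}{2T^2}\right].
\end{equation}
Since $4T^2\leq j\leq4$, the square bracket is at least $8/\kappa+10\kappa-32$.

The rest follows from the inequality of arithmetic and geometric means. First,
\begin{equation}
\hat\jmath^{\,2}=\tfrac{16}{27}\left(2+12T+14T^2-T^4\right)\geq\tfrac{16}{27}\left(2+12T+13T^2\right)\geq16\,T^{38/27}\geq16\,T^{3/2}\,.
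\end{equation}
Next, $\kappa+\frac23T\geq(8\kappa T/3)^{1/2}$. So the first two terms in \eqref{mid} add up to at least
\begin{equation}
8bT\,(8\kappa/3)^{1/4}=12x\,(8\kappa/3)^{1/4}>15x\,\kappa^{1/4}\,.
\end{equation}
Finally, with weights $\frac39,\frac29,\frac49$,
\begin{equation}
\frac8\kappa+10\kappa+15\kappa^{1/4}\geq\left[24^3\cdot45^2\cdot\left(\tfrac{135}4\right)^4\right]^{1/9}=\left(2\cdot3^{19}\cdot5^6\right)^{1/9}>32\,,
\end{equation}
because $2\cdot3^{19}\cdot5^6>3.6\times10^{13}>2^{45}$. Hence \eqref{mid} is positive.

\section{A scalar manifold for a given superpotential}
\label{apptarget}

Let $W$ be even and real-analytic, with $W=1+\frac13\delta\,\phi^2+\dots$ and $W'>0$ on $(0,\phi_*]$. We need the following result of \cite{CP} (Theorem 1.1, with their $F$ equal to $\mathcal F/\sqrt\varrho$ and the metric rescaled). Suppose that
\begin{equation}
\label{cpeq}
\mathcal F_{\varrho\varrho}+\mathcal F_{ss}=\mathcal F_\varrho/\varrho\,,\qquad\mathcal F>0\,,\qquad D\equiv\mathcal F_\varrho^2+\mathcal F_s^2-\mathcal F\mathcal F_\varrho/\varrho>0\,.
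\end{equation}
Then the metric
\begin{gather}
g=\frac1{2\mathcal F^2}\left[D\,(\rmd\varrho^2+\rmd s^2)+\frac{\omega_1^2+\omega_2^2}{D}\right],\nonumber\\
\omega_1=(\mathcal F-\varrho\mathcal F_\varrho-s\mathcal F_s)\,\rmd\alpha-\mathcal F_s\,\rmd\tau\,,\qquad\omega_2=(s\mathcal F_\varrho-\varrho\mathcal F_s)\,\rmd\alpha+\mathcal F_\varrho\,\rmd\tau
\end{gather}
is self-dual and Einstein, with ${\rm Ric}=-6g$.

As a function of $s=W-1$, we can write $1/W'^2=c/(2s)+h_0(s)$, where $c=3/(2\delta)$ and $h_0$ is analytic near $[0,W_*-1]$. We take
\begin{equation}
\mathcal F=1+c\,(s-R)-\varrho^2h\,,\qquad R=\sqrt{\varrho^2+s^2}\,,\qquad h=\frac2\pi\int_0^\pi\rmd\varphi\,\sin^2\!\varphi\;h_0(s+\rmi\varrho\cos\varphi)\,.
\end{equation}
The function $h$ obeys $h_{\varrho\varrho}+3h_\varrho/\varrho+h_{ss}=0$, so $\mathcal F$ solves the differential equation in \eqref{cpeq}. For $s>0$ and small $\varrho$ we have $\mathcal F=1-\varrho^2/W'^2+O(\varrho^4)$ and $D\to2/W'^2>0$.

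We now check that $g$ extends smoothly to $\varrho=0$, as is done for multipole solutions in \cite{CS}. Put $s+\rmi\varrho=(r_1+\rmi r_2)^2$, so that $R=r_1^2+r_2^2$. The functions
\begin{equation}
\mathcal F\,,\quad R\mathcal F_s\,,\quad R\mathcal F_\varrho/\varrho\,,\quad R(\mathcal F_\varrho^2+\mathcal F_s^2)\,,\quad\mathcal F-\varrho\mathcal F_\varrho-s\mathcal F_s\,,\quad(s\mathcal F_\varrho-\varrho\mathcal F_s)/\varrho
\end{equation}
are analytic in $(r_1^2,r_2^2)$, and $RD=c$ at the origin. So all angular components of $g$ are analytic in these variables. The radial part is $\Xi\,(\rmd r_1^2+\rmd r_2^2)$, with $\Xi=2RD/\mathcal F^2$ analytic and positive.

On $r_2=0$, where $\mathcal F=1$, the vector $\partial_2\equiv\partial_\tau$ vanishes. On $r_1=0$, where $\mathcal F=1+2cs$, the vector $\partial_1\equiv2c\,\partial_\alpha+\partial_\tau$ vanishes. In both cases the vanishing vector has $\omega_1=O(\varrho^2)$ and $\omega_2=-\varrho D+O(\varrho^3)$. Hence $g(\partial_i,\partial_i)-\Xi r_i^2$ is divisible by $r_i^4$, and $g(\partial_1,\partial_2)$ is divisible by $r_1^2r_2^2$. Taking $(r_i,\partial_i)$ as polar radii and rotations of $\mathbb C^2$, the metric is therefore smooth on a neighbourhood of the disc $r_2=0$, $s\leq W_*-1$.

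This disc is fixed by $\partial_\tau$, so it is totally geodesic. Its induced metric is
\begin{equation}
\frac{\rmd s^2}{W'^2}+\tfrac14W'^2\rmd\alpha^2=\rmd\phi^2+\tfrac14W'^2\rmd\alpha^2\,.
\end{equation}
We gauge $K=\partial_\alpha+\partial_\tau$. On the disc it is tangent, has length $\frac12W'$, and rotates the tangent plane at the rate $\frac12W''$. The $\rmd\alpha\,\rmd\tau$ term of $g$ at order $\varrho^2$ shows that it rotates the normal plane at the rate $1+s-\frac12W''$. By \eqref{qk} the prepotential is the sum of the two rates, which is $W$. Thus \eqref{single} holds along the radial geodesics of the disc, and $\partial_\tau$ is the second isometry used in Section \ref{exist}.

\begin{thebibliography}{99}

\bibitem{HG} R.~Argurio, M.~Bertolini, D.~Musso, F.~Porri and D.~Redigolo, ``Holographic Goldstino,'' arXiv:1412.6499.

\bibitem{BMPR} M.~Bertolini, D.~Musso, I.~Papadimitriou and H.~Raj, ``A goldstino at the bottom of the cascade,'' arXiv:1509.03594.

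\bibitem{KRB} C.~Krishnan, H.~Raj and P.~N.~Bala Subramanian, ``On the KKLT Goldstino,'' arXiv:1803.04905.

\bibitem{Papa} I.~Papadimitriou, ``Supercurrent anomalies in 4d SCFTs,'' arXiv:1703.04299.

\bibitem{An} O.~S.~An, ``Anomaly-corrected supersymmetry algebra and supersymmetric holographic renormalization,'' arXiv:1703.09607.

\bibitem{ABDPR} R.~Argurio, M.~Bertolini, L.~Di Pietro, F.~Porri and D.~Redigolo, ``Supercurrent multiplet correlators at weak and strong coupling,'' arXiv:1310.6897.

\bibitem{DZ} J.~Distler and F.~Zamora, ``Non-supersymmetric conformal field theories from stable anti-de Sitter spaces,'' hep-th/9810206.

\bibitem{AMR} R.~Argurio, D.~Musso and D.~Redigolo, ``Anatomy of new SUSY breaking holographic RG flows,'' arXiv:1411.2658.

\bibitem{GLS} M.~G\'omez-Reino, J.~Louis and C.~A.~Scrucca, ``No metastable de Sitter vacua in N=2 supergravity with only hypermultiplets,'' arXiv:0812.0884.

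\bibitem{CSS} F.~Catino, C.~A.~Scrucca and P.~Smyth, ``Scalar masses in general N=2 gauged supergravity theories,'' arXiv:1309.1670.

\bibitem{Witten} E.~Witten, ``A new proof of the positive energy theorem,'' Commun.\ Math.\ Phys.\ {\bf 80} (1981) 381.

\bibitem{BDFP} M.~Bianchi, O.~DeWolfe, D.~Z.~Freedman and K.~Pilch, ``Anatomy of two holographic renormalization group flows,'' hep-th/0009156.

\bibitem{CP} D.~M.~J.~Calderbank and H.~Pedersen, ``Selfdual Einstein metrics with torus symmetry,'' math/0105263.

\bibitem{AL} L.~Anguelova and C.~I.~Lazaroiu, ``Domain walls of N=2 supergravity in five dimensions from hypermultiplet moduli spaces,'' hep-th/0208154.

\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, ``Stability in gauged extended supergravity,'' Annals Phys.\ {\bf 144} (1982) 249.

\bibitem{KW} I.~R.~Klebanov and E.~Witten, ``AdS/CFT correspondence and symmetry breaking,'' hep-th/9905104.

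\bibitem{CD} A.~Ceresole and G.~Dall'Agata, ``General matter coupled N=2, D=5 gauged supergravity,'' hep-th/0004111.

\bibitem{CDKV} A.~Ceresole, G.~Dall'Agata, R.~Kallosh and A.~Van Proeyen, ``Hypermultiplets, domain walls and supersymmetric attractors,'' hep-th/0104056.

\bibitem{KNP} E.~Kiritsis, F.~Nitti and L.~Silva Pimenta, ``Exotic RG flows from holography,'' arXiv:1611.05493.

\bibitem{CS} D.~M.~J.~Calderbank and M.~A.~Singer, ``Einstein metrics and complex singularities,'' math/0206229.

\end{thebibliography}

\end{document}
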